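\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}\def\MM{\mathbb{M}}\def\Gm{\mathbb{G}_m}
\def\cA{\mathcal{A}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}\def\cY{\mathcal{Y}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fX{\mathfrak{X}}\def\fU{\mathfrak{U}}
\def\CH{\mathrm{CH}}\def\IH{\mathrm{IH}}\def\AJ{\mathrm{AJ}}\def\Mot{\mathrm{Mot}}
\def\nr{\mathrm{nr}}\def\ay{\mathbf{i}}\def\one{\mathbf{1}}

\begin{document}

\title[Higher cycles on hypergeometric motives]{Higher cycles on hypergeometric motives:\\ regulators and exact integrality}
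\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golyshev and Kerr constructed higher cycles on two hypergeometric families of Calabi--Yau motives, computed their regulators, and gave sufficient conditions for integrality. We construct such a cycle for every hypergeometric datum of any rank, and express its regulator periods by one Mellin--Barnes formula. We prove that a higher cycle of this kind is integral if and only if $1/t$ is an algebraic integer, where $t$ is the normalized parameter. No prime is excluded. This shows that their list of integral pairs in $K_4$ is complete, and corrects their condition for $K_2$ at the prime $2$. We also prove that the real regulators in these examples are independent on every smooth fiber, which gives the surjectivity part of Beilinson's conjecture wherever the cycles are integral.
\end{abstract}
\maketitle

\section{Introduction}

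Before an $L$-function enters, Beilinson's conjectures ask three things of a motivic cohomology class: that it exist, that it extend over the integers, and that its regulator be nonzero. In dimension zero all three can be seen by hand. For $0<t<\frac14$, the small root of $x=t(1+x)^2$ has
$$\log x=\log t+\sum_{k>0}\binom{2k}{k}\frac{t^k}{k}<0,$$
and $x$ is a unit exactly when $1/t$ is an algebraic integer. The hypergeometric variable here is $z=4t$, so the condition on $z$ is shifted at the prime $2$.

Golyshev and Kerr \cite{GK} carried this picture to two families of motives of rank $4$ and weight $3$. Their Theorem~A gives two classes in $\CH^4(X_t,4)$ for the indices $((\frac12)^4,(1)^4)$. Their Theorem~B gives a class in $\CH^3(X_t,2)$ for $((\frac14,\frac12,\frac12,\frac34),(1)^4)$. Each comes with a regulator formula and a sufficient condition for integrality, and a third family is the subject of a conjectural Claim in their appendix. We shall treat all hypergeometric families at once.

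A \emph{datum} is a pair $\fa=(a_i)$, $\fb=(b_i)$ of $m$-tuples in $(0,1]\cap\QQ$ with $a_i\ne b_j$ for all $i,j$. Its operator is $\prod(D+b_i-1)-z\prod(D+a_i)$, where $D=z\frac{d}{dz}$. Inverting $z$ replaces $(\fa,\fb)$ by $(-\fb,-\fa)$ modulo $\ZZ$, so we may and do assume that no $a_i$ equals $1$. Let $\kappa$ be the number of $b_i$ equal to $1$, and list these first.

The datum is \emph{balanced} if $\prod(T-e^{2\pi\ay a_i})$ and $\prod(T-e^{2\pi\ay b_i})$ lie in $\QQ[T]$. It is \emph{paired} if the $(a_i,b_i)$ with $i>\kappa$ fall into couples $(a,b),(1-a,1-b)$. A balanced datum with $m$ and $\kappa$ even is paired after reordering; this covers all symplectic families over $\QQ$. For $c\in\QQ$ of denominator $n$ put $\rho(c)=n\prod_{p\mid n}p^{1/(p-1)}$, and set
\begin{equation}\label{eC}
C=\prod_{i}\frac{\rho(a_i)}{\rho(b_i)},\qquad t=z/C.
\end{equation}
For balanced data $C$ is the familiar rational constant, such as $2^8$ or $5^5$.

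\subsection*{(i) A cycle for every datum}
Let $X_z$ be a smooth compactification of the $(m-1)$-fold underlying Euler's integral (\S\ref{SEuler}). Its middle cohomology contains the hypergeometric local system $\cH$. For $|z|>1$ define the multivalued function
\begin{equation}\label{eR}
R(z)=-\sum_{\mathrm{Re}\,s>0}\operatorname{Res}\left(\prod_{i=1}^m\frac{\Gamma(a_i-s)\,\Gamma(b_i)}{\Gamma(a_i)\,\Gamma(b_i-s)}\cdot\frac{z^{-s}}{s}\right).
\end{equation}

\begin{thmA}[cf.\ \S\ref{Scons} and Thms.~\ref{tBH}, \ref{tReg}]
\textup{(a)} For every datum there are a CM abelian variety $Y$, an integer $q$, and an algebraic family of classes $\xi_z\in\CH^q(X_z\times Y,\kappa)_\QQ$, $z\neq0,1$, with the following property. On a basis of $\cH^\vee$, a lift of $\AJ(\xi_z)$ has the periods
$$(2\pi\ay)^q\,R(e^{2\pi\ay k}z)\,\eta\qquad(0\le k<m),$$
for a fixed nonzero $\eta\in H^*(Y,\overline{\QQ})$.

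\textup{(b)} For paired data one can take $Y$ to be a point and $q=\frac{m+\kappa}{2}$, and the family is then defined over $\QQ$.

\textup{(c)} For balanced data with $\fb=(1)^m$, in particular for the $14$ Calabi--Yau threefold families, the Beilinson--Hodge conjecture holds for $\IH^1(\Gm,-)$ of the hypergeometric variation after every base change $z=\hat z^r$.
\end{thmA}

\subsection*{(ii) One threshold at every prime}
We use Scholl's definition of integrality, recalled in \S\ref{SInt}. It is the usual one whenever a regular model exists.

\begin{thmB}[cf.\ Thm.~\ref{tInt}]
Let $\kappa\ge1$ and let $z\ne0,1$ be algebraic. Then $\xi_z$ is integral at a finite place $v$ if and only if $|t|_v\ge1$. Thus $\xi_z$ is integral if and only if $1/t$ is an algebraic integer.
\end{thmB}

The obstruction is visible $\ell$-adically, so it also applies to other cycles with the same normal function. In particular, Theorem~B(b) of \cite{GK}, which asserts integrality at all parameters $n^2/4^k$, is false for odd $n$ and $k\ge7$; see Corollary~\ref{cGK} for the precise statement.

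\subsection*{(iii) Regulators that never vanish}
For balanced paired data, $\xi_z$ has its regulator in the rank $m$ hypergeometric motive $M_z$, which we regard as a system of realizations (Corollary~\ref{cM}).

\begin{thmC}[cf.\ Thms.~\ref{tK4}, \ref{tK2}]
\textup{(a)} For $((\frac12)^4,(1)^4)$, the two classes in $K_4$ have $\RR$-linearly independent real regulators at every $t\in\CC\setminus\{0,2^{-8}\}$. For algebraic $t$, both are integral if and only if $1/t$ and $2^{16}t$ are algebraic integers.

\textup{(b)} Take any balanced datum with $m$ even, $\kappa=2$ and middle Hodge number $1$. The real regulator of $\xi_z$ is nonzero for every $z\in\CC\setminus\{0,1\}$. If $1/t\in\ZZ$, then Beilinson's regulator on the integral part of $K_2$ of $M_z$, tensored with $\RR$, is surjective.
\end{thmC}

The full conjecture also asserts that the regulator is injective and that its determinant is a rational multiple of an $L$-value. We prove neither. For the latter, the evidence remains the numerical checks in \cite{GK}.

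\subsection*{Earlier work}
That a hypergeometric variation carries a normal function, conjecturally motivic, is explained in \cite{GK} and \cite[Prop.~3.8]{Ke}. The idea of multiplying cycles on the factors of a Hadamard product is taken from \cite[\S\S9--10]{GK}; we apply it to factors of rank one. For $\kappa=m$ our classes extend components of Asakura's higher Ross symbols. Their regulators are studied in \cite{As}, where they are shown to extend to a compactification for $m\le3$. Toric symbols are treated by Doran and Kerr \cite{DK}, and the role of $1/t\in\ZZ$ for elliptic families appears in \cite{RV}. Formula \eqref{eR} is an instance of the gamma structures of \cite{GM}. Finiteness results for zeros of real regulators are due to Acu\~na, Akman and Kerr \cite{AAK}; we need an explicit bound.

\subsection*{Outline of the paper}
After a review in \S\ref{SPrimer}, we construct the cycles in \S\ref{SCyc} and compute their regulators in \S\ref{SReg}. The constant \eqref{eC} arises in \S\ref{SFer} from the reduction of Fermat curves, and Theorem~B is proved in \S\ref{SThr}. In \S\ref{SZero} we bound the zeros of a real regulator, and in \S\ref{SBei} we return to the two families of \cite{GK}. The appendix deals with their Claim.

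\section{A primer on integral classes and Euler's variety}\label{SPrimer}

\subsection{Integral classes}\label{SInt}
All cycle groups have rational coefficients. We use the categories $\mathrm{DM}(S)$ of Beilinson motives, with their six functors, localization triangles and proper base change \cite{CD}. For $\pi\colon X\to S$ put $h(X)=\pi_*\one$ and $h_c(X)=\pi_!\one$. The group $H^i_\Mot(X,\QQ(q))=\mathrm{Hom}(\one,h(X)(q)[i])$ is $K_{2q-i}^{(q)}(X)$ for regular $X$, and $\CH^q(X,2q-i)$ for smooth varieties.

Let $X$ be smooth and projective over a number field $k$. A class is \emph{integral at $v$} if its pullback to some alteration of $X_{k_v}$ extends to a regular proper flat model over $\cO_v$. By \cite[\S1]{Sch} this does not depend on the alteration or the regular model. By the localization sequence, a class is integral over $\cO_k$ exactly when it is integral at every $v$.

\begin{lem}\label{lInt}
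Let $\xi\in H^i_\Mot(X,\QQ(q))$.

\textup{(a)} Let $K/k_v$ be finite and $\fX$ a proper $\cO_K$-scheme. If $\xi_K$ is pulled back from $\fX$ by an $\cO_K$-morphism $X_K\to\fX$, then $\xi$ is integral at $v$.

\textup{(b)} If $i<2q$, $v\nmid\ell$, and $\xi$ is integral at $v$, then $\xi$ maps to zero in $H^i(X_{k_v^\nr},\QQ_\ell(q))$.
\end{lem}

\begin{proof}
For (a), apply de Jong's theorem \cite{dJ} to a proper model of $X_K$ that maps to $\fX$. For (b), extend the class to a regular model $\fX'$ of an alteration. The group $H^i(\fX'_{\cO_v^\nr},\QQ_\ell(q))$ is the cohomology of the geometric special fiber, so its weights are at most $i-2q<0$. Our class there is Frobenius invariant, hence zero. Finally, pullback along an alteration is injective.
\end{proof}

\subsection{Euler's variety}\label{SEuler}
Let $N$ be a common denominator of the indices and $V$ the projective Fermat curve $u^N+y^N=1$. Put $x=u^N$, $V^\circ=x^{-1}(\Gm)$ and $G=\mu_N^2$. Write $I_0,I_1,I_\infty\subset G$ for the stabilizers of the points over $x=0,1,\infty$. With $x^{1/N}=u$ and $(1-x)^{1/N}=y$, the form
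$$\omega_i=x^{1-b_i}(1-x)^{b_i-a_i-1}\,\frac{dx}{x}$$
transforms by a character $\chi_i$ of $G$. This character is nontrivial on $I_1$ and $I_\infty$, and is trivial on $I_0$ exactly when $i\le\kappa$.

By an Euler characteristic count, $H^*(V^\circ)^{\chi_i}$ is a line in degree $1$. It is spanned by $[\omega_i]$, which has a nonzero beta integral as a period. For $i\le\kappa$, the form $\omega_i/N$ is the $\chi_i$-component of $d\log(1-y)$, and the line has type $(1,1)$. For $i>\kappa$ the line lies in $H^1(V)$. It has type $(1,0)$ if $b_i>a_i$ and, by conjugation, type $(0,1)$ if $b_i<a_i$.

Set
$$T=(V^\circ)^m,\quad f=x_1\cdots x_m,\quad U_z=f^{-1}(z),\quad \chi=\boxtimes\chi_i,\quad\Omega=\omega_1\wedge\cdots\wedge\omega_m.$$
For $z\in B:=\Gm\setminus\{1\}$ the variety $U_z$ is smooth, though not geometrically connected. Let $X_z$ be a smooth projective compactification mapping to $V^m$. Let $e_i\in\QQ[G]$ and $e\in\QQ[G^m]$ be the idempotents of the Galois orbits of $\chi_i$ and $\chi$. The conjugates of $\chi$ belong to the data $(k\fa,k\fb)$ with $k\in(\ZZ/N)^\times$, and these have the same $\kappa$ and $C$.

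Katz's convolution theorem \cite[5.3.1, 8.4.2]{Ka} gives
$$(Rf_!\CC)^\chi\xrightarrow{\ \sim\ }(Rf_*\CC)^\chi\cong j_*\cH[1-m],$$
where $j\colon B\to\Gm$ and $\cH$ is the irreducible hypergeometric local system of rank $m$. Hence $H^m(T)^\chi=\IH^1(\Gm,\cH)$, and
$$\MM_z:=eH_c^{m-1}(U_z,\QQ)=eH^{m-1}(U_z,\QQ)$$
is a direct summand of $H^{m-1}(X_z)$. The groups $\cE_z=eH^m(T,U_z)$ form an admissible variation of mixed Hodge structure
\begin{equation}\label{eE}
0\to\MM\to\cE\to eH^m(T)\to0 .
\end{equation}

\section{Cycles from Hadamard products of rank one}\label{SCyc}

\subsection{The product map}
Let $S$ be the spectrum of a field or a discrete valuation ring, with fraction field of characteristic zero containing $\mu_N$. A \emph{model} is a proper flat $S$-scheme $\cV$ with generic fiber $V$, on which $G$ acts and on which $x/c$ extends to a morphism $\cV\to\PP^1_S$, for a chosen constant $c$. Write $\cV^0,\cV^\infty$ for the preimages of the sections $0,\infty$. Let $\cF\in\mathrm{DM}(\cV)$ be the extension of $\one$ from $\cV\setminus(\cV^0\cup\cV^\infty)$, first by zero along $\cV^\infty$ and then by direct image along $\cV^0$. Its direct image $h'(\cV)\in\mathrm{DM}(S)$ lies in a triangle
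\begin{equation}\label{eTri}
h'(\cV)\to h(\cV\setminus\cV^0)\to h(\cV^\infty).
\end{equation}

Take models $\cV_1,\dots,\cV_m$ with coordinates $x_i/c_i=[P_i:Q_i]$, and an element $\tau\in\cO(S)$. Define
$$\fX=\{\tau P_1\cdots P_m=Q_1\cdots Q_m\}\subset\textstyle\prod_S\cV_i,\qquad \fU=\fX\setminus\{Q_1\cdots Q_m=0\}.$$
On $\fU$ no $P_i$ vanishes, so $\boxtimes\cF_i$ restricts there to $\one$. On $\{Q_i=0\}$ the $i$th factor is zero. The restriction of $\boxtimes\cF_i$ to $\fX$ is therefore the extension by zero of $\one_\fU$, and we obtain a map
\begin{equation}\label{eHad}
h'(\cV_1)\otimes\cdots\otimes h'(\cV_m)\to h_c(\fU).
\end{equation}
Note that $\tau$ need not be a unit.

\subsection{The cycles}\label{Scons}
For $i>\kappa$ let $A_i$ be the quotient of the Jacobian of $V$ with $H^1(A_i)=e_iH^1(V)$. It is defined over $\QQ$ and has CM. The Abel--Jacobi map $\alpha_i\colon V\to A_i$, based at $(1,0)$, is equivariant for an affine action of $G$. Put $A=\prod_{i>\kappa}A_i$ and $\alpha=\prod\alpha_i$.

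A \emph{seed} is a CM abelian variety $Y$, possibly a point, together with a cycle $Z\in\CH^{q-\kappa}(A\times Y)$ over a number field whose class has nonzero component in
$$\textstyle\bigotimes_{i>\kappa}H^1(A_i)^{\chi_i}\otimes H^d(Y),\qquad d=2q-m-\kappa.$$
A seed always exists: take $Y=A^\vee$ and the product of the Poincar\'e divisors.

For paired data there is a seed over $\QQ$ with $Y$ a point. Indeed, a couple $i,i'$ has $\chi_{i'}=\chi_i^{-1}$ and $A_{i'}=A_i$. If $L$ is a $G$-invariant ample class over $\QQ$, then $\mathrm{add}^*L-\mathrm{pr}_1^*L-\mathrm{pr}_2^*L$ gives a nondegenerate invariant tensor in $H^1(A_i)^{\otimes2}$. Its $(\chi_i,\chi_i^{-1})$-component is thus nonzero, and we take the product over the couples. We always use this seed for paired data.

Given a seed, put
$$\Xi=e\big(\{1-y_1,\dots,1-y_\kappa\}\times\alpha^*Z\big)\in H^{m+d}_\Mot(T\times Y,\QQ(q)).$$
The $\chi$-component of $cl(\Xi)$ is $[\Omega]\otimes\eta_0$ with $0\ne\eta_0\in H^d(Y,\CC)$.

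We now lift $\Xi|_{U_z\times Y}$ to a class with compact supports. Suppose that $A_i,Y$ extend to abelian schemes $\cA_i,\cY$ over $S$, and extend $Z$ to their product, which is regular. Call a model $\cV_i$ \emph{good} if
\begin{itemize}
\item[(G1)] $\cV_i^\infty$ is, as a set, the closure of its generic fiber; and
\item[(G2)] for $i\le\kappa$, the element $e_i(1-y)$ lies in $\cO(\cV_i\setminus\cV_i^0)^\times\otimes\QQ$; for $i>\kappa$, the map $\alpha_i$ extends to $\cV_i\to\cA_i$.
\end{itemize}
By (G1), $I_\infty$ acts trivially on $(\cV_i^\infty)_{\rm red}$. Since $\chi_i$ is nontrivial on $I_\infty$, we get $e_ih(\cV_i^\infty)=0$. So \eqref{eTri} gives $e_ih'(\cV_i)=e_ih(\cV_i\setminus\cV_i^0)$. The units in (G2), the cycle $\alpha^*Z$, and the K\"unneth formula for proper schemes now give the first arrow in
\begin{equation}\label{eXi}
\begin{split}
\one(-q)[-m-d]&\to\bigotimes_{i\le\kappa}e_ih(\cV_i\setminus\cV_i^0)\otimes\bigotimes_{i>\kappa}e_ih(\cV_i)\otimes h(\cY)\\
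&\to\bigotimes_ie_ih'(\cV_i)\otimes h(\cY)\to e\,h_c(\fU\times_S\cY).
\end{split}
\end{equation}
The second arrow is restriction, and the third is \eqref{eHad} followed by $e$.

Over a field, $V$ itself is good. Taking $\tau=c_1\cdots c_m/z$ gives $\fU=U_z$, and \eqref{eXi} does not depend on the $c_i$. We define
$$\xi_z\in H_\Mot^{m+d}(X_z\times Y,\QQ(q))=\CH^q(X_z\times Y,\kappa)$$
to be its image. By construction $\xi_z$ and $\Xi$ agree on $U_z\times Y$. Pulling $\boxtimes\cF_i$ back to the total space over $B$ shows that the $\xi_z$ form an algebraic family. The construction is Galois equivariant, so the family descends to the field of definition of the seed.

\subsection{The Beilinson--Hodge conjecture}
Let $[r]$ be the map $\hat z\mapsto\hat z^r$, and take $N$ divisible by $r$.

\begin{thm}\label{tBH}
Suppose that the datum is balanced and $\fb=(1)^m$. Then every Hodge class in $\IH^1(\Gm,[r]^*\MM)$ comes from the motivic cohomology of the total space. The same holds for an arbitrary datum if the Hodge conjecture holds for CM abelian varieties.\footnote{A proof of this case of the Hodge conjecture has been announced in \cite{OAI}. Nothing else in this paper depends on it.}
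\end{thm}

\begin{proof}
Since $f$ has an $r$th root on $T$, the total space is a disjoint union of copies of $T$. On each copy, our group involves only the conjugates of the characters $\chi(s)$ of the shifted data $(\fa+s,\fb+s)$, $s\in\frac1r\ZZ/\ZZ$. (If a shift puts a $1$ in $\fa$, apply an automorphism of $V$ that inverts $x$.) These characters have multiplicity one, and the Hodge classes form a $G^m$-module. So it suffices to treat a Galois orbit whose whole isotypic space consists of Hodge classes.

The corresponding subspace of $H^{m-\kappa}(A)$ then also consists of Hodge classes. Any algebraic cycle with nonzero class in it is a seed with $Y$ a point, and the translates of $\Xi$ span the isotypic space. This proves the second assertion.

For the first, the shifts by $0$ and $\frac12$ are paired. Let $s\in(0,1)$ have order $r'\ge3$. The $i$th factor of $H^m(T)^{\chi(s)}$ lies in $F^1$ exactly when $a_i\ge1-s$. Conjugation permutes the $a_i$ and can move $s$ to either of $\frac1{r'}$ and $1-\frac1{r'}$. Since the Hodge type is constant on the orbit, and $\fa$ is stable under $a\mapsto1-a$, no $a_i$ lies in $[\frac1{r'},1-\frac1{r'}]$. Thus for every conjugate, the factors belonging to $a$ and $1-a$ have types $(1,0)$ and $(0,1)$ in some order. The Lefschetz $(1,1)$ theorem gives a divisor for each such couple, and the product of these divisors is a seed.
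\end{proof}

\section{Regulator periods by Mellin--Barnes}\label{SReg}

\begin{thm}\label{tReg}
The class $\xi_z$ is homologically trivial, and $\AJ(\xi_z)$ defines an admissible normal function $\nu$ with values in $(\MM\otimes H^d(Y))(q)$. On $|z|>1$ it has a single-valued holomorphic lift $\tilde\nu$. There are a flat multivalued cycle $\delta\in H_{m-1}(U_z,\QQ)$ and a nonzero $\eta\in H^d(Y,\QQ(\mu_N))$ such that the $\chi$-component satisfies
\begin{equation}\label{ePer}
\int_\delta\tilde\nu^\chi=(2\pi\ay)^qR(z)\,\eta.
\end{equation}
The first $m$ continuations of $\delta$ around $\infty$ give a basis of $\cH^\vee$. The other components of $\tilde\nu$ are obtained by conjugating the datum and $\eta$.
\end{thm}

\begin{proof}
Since $\xi_z$ comes from $e\,h_c(U_z\times Y)$, its invariants can be computed on $U_z\times Y$, where it is the restriction of $\Xi$. Its class vanishes because $eH^m(U_z)=0$. Its Abel--Jacobi invariant is therefore the pullback of $\eqref{eE}\otimes H^d(Y)$ along $cl(\Xi)$; see \cite[\S9]{Ja} or \cite[\S5]{Ke}. So we must compare a Hodge lift and a rational lift of $cl(\Xi)$. We ignore the overall sign.

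\emph{The Hodge lift.} The $m$-form $\Omega$ restricts to zero on $U_z$ and defines a class in $\cE_z^\chi$. Its poles along $y_i=0$ do no harm, since removing these divisors does not change $\chi$-parts. We claim that this class lies in $F^{m-l}$, where $l=\#\{i:b_i<a_i\}$.

Choose a smooth toric compactification of $\Gm^m$ on which $x_1,\dots,x_m,f$ extend to maps to $\PP^1$. Any $m$ of these characters are independent, and $z\ne1$. Hence the boundary and the closures of $\{x_i=1\}$ and $\{f=z\}$ have normal crossings. Now $\cE_z^\chi$ is the cohomology of $(\Gm\setminus1)^m$ relative to $\{f=z\}$, with coefficients in a rank one local system of finite order. The sections of its canonical extension are the bounded $\chi$-equivariant functions. For this extension, the inclusion of the logarithmic complex with its Hodge filtration in the meromorphic complex with its pole order filtration is a filtered quasi-isomorphism \cite[II.3.13]{De}. This applies on the compactification and on the closure of $\{f=z\}$, hence to the relative complex.

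The function $x^{1-b_i}(1-x)^{b_i-a_i-1}$ is bounded near $0$ and $\infty$. So $\Omega$ is logarithmic, except for one extra order of pole along each of the $l$ divisors $x_i=1$ with $b_i<a_i$. This proves the claim. Since $H^m(T)^\chi$ has Hodge degree exactly $m-l$, we have $\eta_0\in F^{q-m+l}$, and $\Omega\otimes\eta_0$ is a lift in $F^q$.

\emph{The rational lift.} As in \cite[\S4]{Ke}, we use that the monodromy at $\infty$ has no eigenvalue $1$ on $\MM$. Thus $cl(\Xi)$ has a unique single-valued flat lift $\epsilon$ on $|z|>1$, which is rational by uniqueness. Put $\tilde\nu^\chi=\epsilon^\chi-\Omega\otimes\eta_0$, and likewise for the conjugates.

\emph{The period.} For $z>1$, lift the simplex $\{x_i\ge1,\ f\le z\}$ to a chain $\Delta_z$ in $T$. Its faces lie in $U_z$ or in some $\{y_i=0\}$, and the latter are killed by $e$. So $e\Delta_z$ is a relative cycle; let $\delta$ be its boundary. If the $\mathrm{Re}\,b_i$ are large, then
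$$\int_1^\infty x^{s+1-b_i}(x-1)^{b_i-a_i-1}\frac{dx}{x}=\frac{\Gamma(b_i-a_i)\Gamma(a_i-s)}{\Gamma(b_i-s)}\qquad(\mathrm{Re}\,s<a_i).$$
Apply Perron's formula on a line $0<\mathrm{Re}\,s<\min a_i$ and close the contour to the right. This gives
$$\int_{\Delta_z}\Omega=c\,(1-R(z)),$$
where $c$ is $\prod\Gamma(b_i-a_i)\Gamma(a_i)/\Gamma(b_i)$ times a phase. For our $b_i$, the pairing with $e\Delta_z$ is the integral over the regularized chain, which is given by analytic continuation in the $b_i$ \cite[\S3.2]{AK}. So the formula persists, with $c\ne0$, and
$$\int_\delta\tilde\nu^\chi=\big(\langle e\Delta_z,\epsilon^\chi\rangle-c\eta_0\big)+cR(z)\eta_0.$$
The left side and $R$ are killed by a polynomial in the monodromy at $\infty$ that does not vanish at $1$. Hence the constant in parentheses is zero. This gives \eqref{ePer} with $(2\pi\ay)^q\eta=\langle e\Delta_z,\epsilon^\chi\rangle$, and the assertions on $\eta$ follow from the rationality of $\epsilon$.

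Finally, if $a$ occurs $\mu$ times in $\fa$, then $R$ contains the term $z^{-a}\log^{\mu-1}z$. So the $m$ functions $R(e^{2\pi\ay k}z)$, $0\le k<m$, are linearly independent, and so are the continuations of $\delta$.
\end{proof}

\begin{cor}\label{cM}
For a balanced paired datum, $\tilde\nu$ lies in a rank $m$ rational subvariation $M\subset\MM$ with $M_\CC\cong\cH$. Its periods on a rational basis of $M^\vee$ are $(2\pi\ay)^qR(e^{2\pi\ay k}z)$, $0\le k<m$.
\end{cor}

\begin{proof}
All conjugate data now have the same $R$. The $G^m$-translates and continuations of $\delta$ span $\MM^\vee$. By \eqref{ePer}, the periods of $\tilde\nu$ on rational cycles form exactly the $\QQ$-span of the stated functions. This span contains no nonzero constant. So the cycles killing $\tilde\nu$ are those killing $\nabla\tilde\nu$, which is a global section on $B$. They therefore form a local system, and we let $M$ be its annihilator.

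As $\MM_\CC$ is a sum of copies of $\cH$, we have $M_\CC\cong\cH$, and $\mathrm{End}(\MM)$ acts faithfully on $eH^m(T)$. The latter is spanned by translates of $cl(\Xi)$, so it has type $(q,q)$. Thus every endomorphism of $\MM$ has type $(0,0)$, and $M$ is a subvariation.
\end{proof}

Equivalently, $M$ is the smallest local subsystem whose $H^1$ contains $cl(\Xi)$. Since $\Xi$ is defined over $\QQ$, so is $M$ in each realization. It is the hypergeometric motive, in the twist for which $\IH^1(\Gm,M)=\QQ(-q)$.

\section{Intermezzo on Fermat curves at bad primes}\label{SFer}

The stable reduction of Fermat quotients is studied in \cite{CM,Ob}. We need only to know where the $\chi_i$-part of the reduction lies, and we show directly that it lies over $|x|=|c_i|$, where
$$c_i:=\rho(a_i)/\rho(b_i).$$
Let $K/\QQ_p$ be finite, with integers $\cO$. Put $\Lambda=\overline{\QQ}_\ell$ for some $\ell\ne p$, and view the characters as $\Lambda$-valued. We omit Tate twists over $K^\nr$.

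\begin{prop}\label{pFer}
For $K$ large enough and each $i$:

\textup{(a)} $V$ has a good model over $\cO$ with coordinate $x/c_i$.

\textup{(b)} There are a class $\theta_i\in H^1(V^\circ_{K^\nr},\Lambda)^{\chi_i}$ and a smooth affine $\cO$-curve $\cW_i$ with generic fiber open in $V^\circ$, such that $x/c_i$ is a unit on $\cW_i$, and $\theta_i$ extends to $\cW_{i,\cO^\nr}$ with nonzero restriction to the special fiber.
\end{prop}

\begin{proof}
We drop the index from $a_i,b_i,c_i$.

\emph{The case $b=1$.} Let $n\ge2$ be the denominator of $a$, and put $w=y^{N/n}$, so that $x=1-w^n$. The eigencomponents of $e_i(1-y)$ are multiples of
$$\varepsilon_\psi=\sum_{\zeta\in\mu_n}(w-\zeta)\otimes\psi(\zeta),$$
for the faithful characters $\psi$ of $\mu_n$. Put $\pi=\zeta_p-1$ if $p\mid n$, and $\pi=1$ otherwise. Then $|c|=|n\pi|$, and distinct elements of $\mu_n$ are at distance at least $|\pi|$. The subgroup $H=\{\zeta\in\mu_n:|\zeta-1|\le|\pi|\}$ is nontrivial.

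Let $\cV$ be the normalization in $K(V)$ of $\PP^1_\cO$ with coordinate $x/c$. It is finite over $\PP^1_\cO$, so (G1) holds. A vertical prime divisor gives an absolute value on $K(V)$ with $|x|=|c|$. If $|w-\zeta|<|\pi|$ for some $\zeta$, then $|x|=|n|\,|w-\zeta|<|c|$, which is impossible. So all $|w-\zeta|$ are at least $|\pi|$, and they depend only on the coset $\zeta H$. Since $\psi$ is nontrivial on $H$, the order of $\varepsilon_\psi$ along the divisor is zero. Along $\cV^\infty$ all the $w-\zeta$ have the same order. This proves (G2).

For (b), let $\theta_i$ be the Kummer class of the $\varepsilon_\psi$ belonging to $\chi_i$. Consider the Gauss norm in the variable $w'=(w-1)/\pi$. For this norm $|x|=|c|$. Divide each $w-\zeta$ by a constant of the same norm depending only on $\zeta H$; this does not change $\varepsilon_\psi$. The resulting functions reduce to linear polynomials in $w'$ with distinct roots if $\zeta\in H$, and to nonzero constants otherwise. So the reduction of the Kummer class has nonzero residues. It stays nonzero on every curve dominating the $w'$-line. Take for $\cW_i$ a small open piece of such a component in a semistable model of $V$.

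\emph{The case $b\ne1$.} Since $A_i$ has CM, we may assume that it extends to an abelian scheme $\cA$. We first prove:

\smallskip
$(*)$ \emph{If a component of the special fiber of a semistable model of $V$ maps nonconstantly to $\cA$, then $x/c$ is a unit at its generic point.}
\smallskip

Differentiation shows that
$$\omega_i=d\big(x^{1-b}(1-x)^{b-a}g(x)\big),\qquad g(x)=\sum_{k\ge0}\frac{[1-a]_k}{[1-b]_{k+1}}x^k,$$
where $[\gamma]_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$. For rational $\gamma>0$, the limit of $|[\gamma]_k|^{1/k}$ is $|p|^{1/(p-1)}$ if $\gamma\in\ZZ_p$, and is $|\gamma|$ otherwise. In both cases it equals $|p|^{1/(p-1)}/|\rho(\gamma)|$. Thus $g$ converges for $|x|<|c|$. The same holds for the conjugates of $\omega_i$, which span $H^1_{\rm dR}(A_i)$.

Let $\mathrm{Spec}\,P$ be a small smooth affine neighborhood of the generic point of the component. For smooth $\cO$-schemes there is a functorial map from the de Rham cohomology of the generic fiber to the rigid cohomology of the special fiber \cite{BCF}. It is bijective for $\cA$, and for $\mathrm{Spec}\,P$ it is induced by the inclusion of $P$ in its weak completion $P^\dagger$. If $x/c$ vanishes on the component, then $g(x)\in P^\dagger\otimes K$, and likewise for the conjugates. So the map to the special fiber of $\cA$ is zero on $H^1_{\rm rig}$. But a nonconstant map from a curve to an abelian variety induces a nonzero map from the Jacobian, and so is nonzero on $H^1_{\rm rig}$. Hence $x/c$ does not vanish on the component. Inverting $x$ replaces $(a,b,c)$ by $(1-b,1-a,1/c)$, so $c/x$ does not vanish there either. This proves $(*)$.

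Now let $\cV$ be the normalization in $K(V)$ of the closure of the image of $(x/c,\alpha_i)$ in $\PP^1_\cO\times\cA$. The group $G$ acts on it, and (G2) holds. A vertical curve in $\cV^\infty$ would map nonconstantly to $\cA$, because $\cV$ is finite over $\PP^1_\cO\times\cA$. Applying $(*)$ to a semistable model dominating $\cV$, over an extension of $K$, excludes this. So (G1) holds.

For (b), let $\theta_i$ be the pullback of a generator of $H^1(\cA_{\cO^\nr},\Lambda)^{\chi_i}$. By proper base change, it is nonzero on the special fiber of a semistable model dominating $\cV$. It lies in a subspace of weight $1$, whereas the kernel of pullback to the normalization has weight $0$. So it is nonzero on the normalization of some component, and hence on every dense open subset of that component. This component maps nonconstantly to $\cA$, and $(*)$ provides $\cW_i$.
\end{proof}

\section{The integrality threshold}\label{SThr}

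\begin{thm}\label{tInt}
Let $\kappa\ge1$. Let $k$ be a number field over which $z\ne0,1$ and the seed are defined, and let $v\nmid\ell$ be a finite place of $k$. The following are equivalent:
\begin{itemize}
\item[(i)] $|t|_v\ge1$;
\item[(ii)] $\xi_z$ is integral at $v$;
\item[(iii)] the $\ell$-adic realization of the extension $\cE_z^\chi$ splits over an open subgroup of the inertia group at $v$.
\end{itemize}
\end{thm}

\begin{proof}
Choose $K/k_v$ large enough that Proposition~\ref{pFer} holds and $Y$ has good reduction.

(i)$\Rightarrow$(ii). We have $\tau=c_1\cdots c_m/z=1/t\in\cO$. So \eqref{eXi}, applied to the good models, gives a class on the proper $\cO$-scheme $\fX\times\cY$ which pulls back to $\xi_z$. Now use Lemma~\ref{lInt}(a).

For the rest of the proof, all varieties are over $K^\nr$ and cohomology has coefficients in $\Lambda$. Put $\theta=\theta_1\times\cdots\times\theta_m\in H^m(T)^\chi$. As $H^0(V^\circ)^{\chi_i}$ vanishes geometrically, each $\theta_i$ generates the geometric $\chi_i$-part. So $\theta$ generates the geometric $\chi$-part for $T$. Its restriction
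$$\theta|_{U_z}\in H^m(U_z)^\chi=H^1(K^\nr,\cH_z)$$
is the class of the extension $\cE_z^\chi$. Thus (iii) says that $\theta|_{U_z}=0$ for large $K$.

(ii)$\Rightarrow$(iii). By the K\"unneth formula, the $\chi$-component of the class of $\Xi$ is $\theta\times\theta_Y$, where $\theta_Y\in H^d(Y)$ is geometrically nonzero. Lemma~\ref{lInt}(b) applies since $\kappa\ge1$, and gives $\theta|_{U_z}\times\theta_Y=0$. As $Y$ has good reduction, all its geometric classes lift to $K^\nr$. Multiplying by a class dual to $\theta_Y$ and integrating over $Y$ gives $\theta|_{U_z}=0$.

(iii)$\Rightarrow$(i). We give a nonarchimedean version of the tube computation of \cite[\S4]{DK}, which produces the term $\log t$ in the complex regulator. Let $P=(V\setminus x^{-1}(\infty))^m$. The quotient of the first factor by $I_0$ is an affine line, and $\chi_1$ is a nontrivial character of $G/I_0$. Hence $H^*(P)^\chi=0$, and the Gysin sequence gives an isomorphism
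\begin{equation}\label{eRes}
\mathrm{Res}\colon H^{m+1}(P\setminus U_z)^\chi\xrightarrow{\ \sim\ }H^m(U_z)^\chi.
\end{equation}

Let $j\colon T\setminus U_z\to P\setminus U_z$ be the inclusion of the complement of $\{f=0\}$. The unit $1-f/z$ equals $1$ on $\{f=0\}$, so its Kummer class lifts canonically to $H^1(P\setminus U_z,j_!\Lambda)$. Using $Rj_*\Lambda\otimes j_!\Lambda=j_!\Lambda$, we see that $\theta\cup(1-f/z)$ extends from $T\setminus U_z$ to a class in $H^{m+1}(P\setminus U_z)^\chi$. Its residue is $\pm\theta|_{U_z}$. So (iii) and \eqref{eRes} give
\begin{equation}\label{eCup}
\theta\cup(1-f/z)=0\quad\text{on }T\setminus U_z.
\end{equation}

Suppose that $|t|_v<1$. On the smooth scheme $\cW=\prod\cW_i$ the function $f/C$ is a unit. Thus $1-f/z=t^{-1}(t-f/C)$ is $t^{-1}$ times a unit near the special fiber $\cW_s$. The residue of \eqref{eCup} along $\cW_s$ is then $\pm\,\mathrm{ord}_K(t)\,\theta|_{\cW_s}$. This is nonzero by Proposition~\ref{pFer}(b) and the K\"unneth formula, a contradiction.
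\end{proof}

\section{Zeros of real regulators}\label{SZero}

Let $M$ be an absolutely irreducible polarized $\QQ$-variation of Hodge structure of weight $n=2k-1$ on $\PP^1\setminus\Sigma$, with quasi-unipotent monodromy and $|\Sigma|\ge3$. Let $q>k$. If $\tilde\nu$ is a local lift of a normal function with values in $M(q)$, put $w=(2\pi\ay)^{1-q}\tilde\nu$. Up to a constant, the real regulator is the class of $r=w+\bar w$ modulo $F^q+\overline{F^q}$. The next proof uses the similarity principle of Carleman, Bers and Vekua \cite{Ve}.

\begin{thm}\label{tZero}
Suppose that $h^{j,n-j}=1$ for $k\le j<q$. Take admissible normal functions with values in $M(q)$ whose classes in $H^1(\PP^1\setminus\Sigma,M)$ are linearly independent. Then a nontrivial real linear combination of their real regulators vanishes at no more than
$$\frac{|\Sigma|-2}{2(q-k)}$$
points of $\PP^1\setminus\Sigma$.
\end{thm}

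\begin{proof}
Let $w$ and $r$ denote the linear combinations. The components $r^j$ of type $(j,n-j)$ with $n-q<j<q$ are globally defined. Write $\nabla=\partial+\vartheta+\bar\partial+\bar\vartheta$, where $\vartheta$ is the Higgs field. Since $w$ is holomorphic and $\nabla w\in F^{q-1}\otimes\Omega^1$, we have
\begin{equation}\label{eHig}
\partial r^j=-\vartheta r^{j+1}\quad(j\le q-2),\qquad\bar\partial r^j=-\bar\vartheta r^{j-1}\quad(j\ge n-q+2).
\end{equation}
Put $\sigma=r^k$, so that $\bar\partial\sigma=-\bar\vartheta\bar\sigma$.

\emph{Step 1: $\sigma\not\equiv0$.} By irreducibility, $\vartheta$ is generically injective on each line bundle $\mathrm{Gr}_F^j$ with $k\le j<q$. So $\sigma\equiv0$ would force $r=\phi+\bar\phi$ for a smooth section $\phi$ of $F^q$. Then $w-\phi$ would be purely imaginary, with derivative in $F^{q-1}\cap\overline{F^{q-1}}=0$. The real extension would thus have local flat splittings compatible with the Hodge filtration. These are unique, so they glue. This contradicts the independence of the classes.

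\emph{Step 2: order of vanishing.} Suppose the regulator vanishes at $z_0$. By induction from the outer components, \eqref{eHig} shows that $r^j$ vanishes at $z_0$ to order at least $\min(q-j,\,j-n+q)$. In particular $\sigma=O(|z-z_0|^{q-k})$.

\emph{Step 3: a holomorphic $1$-form.} Let $\zeta$ be a coordinate at a puncture. The distance-decreasing property of period maps gives $|\vartheta|=O(|\zeta|^{-1}|\log|\zeta||^{-1})\,|d\zeta|$. Admissibility and the norm estimates of \cite{Schm} give $|\sigma|=O(|\log|\zeta||^A)$ for some $A$.

Define a $(0,1)$-form by $\beta=\bar\partial\sigma/\sigma$ where $\sigma\ne0$, and $\beta=0$ elsewhere. Then $\bar\partial\sigma=\beta\sigma$ and $|\beta|\le|\vartheta|$, so $\beta$ is square integrable on $\PP^1$. Since $H^1(\PP^1,\cO)=0$, we can solve $\bar\partial g=\beta$ with $g\in W^{1,2}(\PP^1)$. By Trudinger's inequality, $e^{|g|}\in L^s$ for all $s<\infty$. Away from $\Sigma$ the function $g$ is continuous, because $\beta$ is locally bounded there.

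By Weyl's lemma, $e^{-g}\sigma$ is a nonzero holomorphic section of $\mathrm{Gr}_F^k$. So
$$\lambda=e^{-2g}\langle\vartheta\sigma,\sigma\rangle,$$
formed with the polarization, is a nonzero holomorphic $1$-form on $\PP^1\setminus\Sigma$. Near a puncture, $\lambda/d\zeta$ is the product of an $L^3$ function and an $L^{3/2}$ function. It is therefore integrable, and has at most a simple pole. Hence $\lambda$ has at most $|\Sigma|-2$ zeros, counted with multiplicity. By Step~2, each zero of the regulator accounts for at least $2(q-k)$ of them.
\end{proof}

\section{Consequences for Beilinson's conjecture}\label{SBei}

\subsection{The pair of classes in $K_4$}
Take $((\frac12)^4,(1)^4)$ and $N=2$, so that $C=2^8$. The map $\iota(u,y)=(1/u,\ay y/u)$ on each factor sends $U_z$ to $U_{1/z}$. Put $\xi'_z=\iota^*\xi_{1/z}$. Conjugating $\ay$ multiplies this class by $(-1)^4$, so the family $\xi'$ is defined over $\QQ$. For $z=\hat z^2$, restrict $\xi_z$ and $\xi'_z$ to the component $u_1u_2u_3u_4=\hat z$. Their characters agree on its stabilizer, so both regulators lie in $M_z$.

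The substitution $u=2\ay/(\hat x-\hat x^{-1})$, $y=(\hat x+\hat x^{-1})/(\hat x-\hat x^{-1})$ identifies this component birationally with the threefold $\widehat X$ of \cite[\S8]{GK}. Up to sign, it turns the two classes into the symbols of the $\hat x_i$ and of the $\frac{\hat x_i-1}{\hat x_i+1}$, which are the classes used there.

\begin{thm}\label{tK4}
The real regulators of $\xi_z$ and $\xi_z'$ are $\RR$-linearly independent for all $\hat z\in\CC\setminus\{0,\pm1\}$. For algebraic $t$, both classes are integral if and only if $1/t$ and $2^{16}t$ are algebraic integers. For $\hat z\in\QQ$ this means that $t=4^{-j}$ with $0\le j\le8$ and $j\ne4$. At these points Beilinson's regulator for $K_4$ of $M_z$, tensored with $\RR$, is surjective.
\end{thm}

\begin{proof}
The pullback of $M$ to the $\hat z$-line is irreducible, since the monodromy at $0$ distinguishes $\cH$ from its twist by $\sqrt z$. The classes of $\Xi$ and $\iota^*\Xi$ are independent, as they lie in different eigenspaces. Theorem~\ref{tZero} with $|\Sigma|=4$, $k=2$, $q=4$ bounds the number of zeros of any nontrivial combination by $\frac12$, so there are none. The integrality statement is Theorem~\ref{tInt} at $z$ and at $1/z$. For real $\hat z$ the target of Beilinson's regulator has dimension $2$.
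\end{proof}

In particular the regulator determinant, which is computed in \cite[\S8]{GK} without an argument that it is nonzero, vanishes nowhere.

\subsection{Classes in $K_2$}

\begin{thm}\label{tK2}
Take a balanced datum with $m=2k$, $\kappa=2$ and $h^{k,k-1}(M)=1$. Then $\xi_z\in\CH^{k+1}(X_z,2)$ has nonzero real regulator for every $z\in\CC\setminus\{0,1\}$. If $1/t\in\ZZ$, then $\xi_z$ is an integral class over $\QQ$, and it spans the target of Beilinson's regulator for $M_z(k+1)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{tZero} with $|\Sigma|=3$ and $q=k+1$, and then Theorem~\ref{tInt}. The target has dimension $h^{k,k-1}=1$.
\end{proof}

The cycles $Z_{\hat t}$ of \cite[Thm.~B]{GK} live on the pullback $\widehat{\mathcal M}$ of the variation with indices $((\frac14,\frac12,\frac12,\frac34),(1)^4)$ by $\hat t\mapsto-2^{10}\hat t^2$. The parameter called $t$ there is $\hat t^2$. Shifting the indices by $\frac12$ and inverting the variable identifies $\widehat{\mathcal M}$ with the pullback of our $M$ for
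$$(\fa,\fb)=((\tfrac12)^4,(1,1,\tfrac14,\tfrac34)),\qquad z=-2^{-10}\hat t^{-2},\qquad C=4.$$
So our class is integral exactly when $2^{12}\hat t^2$ is an algebraic integer. To compare, spread the varieties and cycles of \cite[\S10]{GK} out over a dense Zariski open subset $B'$ of the $\hat t$-line.

\begin{cor}\label{cGK}
If $\hat t\in B'$ is algebraic and $|2^{12}\hat t^2|_v>1$, then $Z_{\hat t}$ is not integral at $v$. In particular, it is not integral at $2$ when $\hat t\in B'$ and $\hat t^2=n^2/4^k$ with $n$ odd and $k\ge7$.
\end{cor}

\begin{proof}
By \cite[\S\S7, 10]{GK}, the normal function of $Z$ is nonzero, and lies in the rank one group of normal functions with values in $\widehat{\mathcal M}(3)$ that are nonsingular on $\Gm$. The same is true of the pullback of $\nu$. So the $\ell$-adic extension $\cE'$ attached to $Z$ is geometrically isomorphic to the pullback of $\cE^\chi$.

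A nonsplit extension of two nonisomorphic irreducible representations has only scalar endomorphisms. Over a number field, the two sheaves therefore differ by a character of its Galois group. Comparing their rank one quotients, both trivialized by cycles, shows that this character is trivial. If $Z_{\hat t}$ were integral at $v$, then $\cE'_{\hat t}$ would split over inertia by Lemma~\ref{lInt}(b). So would $\cE_z^\chi$, contradicting Theorem~\ref{tInt}.
\end{proof}

The proof of \cite[Prop.~10.1]{GK} discards a boundary at $2$ because it is twice a cycle. That factor is a coefficient of the cycle, and it is not killed by passing to characteristic $2$. All six parameters for which a rational $L$-ratio is reported there satisfy the corrected condition.

\appendix
\section{The Claim of Golyshev and Kerr}

Take $\fa=(\frac25,\frac35,\frac15,\frac45)$ and $\fb=(1,1,\frac16,\frac56)$, so that $C=3125/432$ and all Hodge numbers are $1$. The parameter in \cite[App.~A]{GK} is our $C/z$. For $z\in\QQ\setminus\{0,1\}$ we have a class $\xi_z\in\CH^3(X_z,2)$ on a threefold over $\QQ$. Its real regulator is nonzero, and it is integral if and only if $C/z\in\ZZ$.

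To find its regulator volume, replace the index $\frac16$ by $\frac76$ in $\Omega$ and $R$, and call the results $\Omega^+$ and $R^+$. Then $R=(1+6D)R^+$. The form $f^{1/6}\Omega^+$ is logarithmic, so $\Omega^+/d\log f$ restricts to a class in $F^3$ on $U_z$, defined over $\QQ$. The computation in Theorem~\ref{tReg} shows that its period on $\delta$ is a nonzero rational multiple of $c\,DR^+$. Moreover $\eta_0\in\QQ^\times$, since $\Xi$ is defined over $\QQ$.

So, changing each component of $\tilde\nu$ by an element of $F^3$, we get a lift with $R^+$ in place of $R$ in \eqref{ePer}. As in Corollary~\ref{cM}, this lift lies in $M$. Its derivative is a section of $F^3M_{\rm dR}$ defined over $\QQ$. That section is nowhere zero on $B$, since it is annihilated by an irreducible hypergeometric operator of order $4$, which has no singular point on $B$.

Following \cite[\S3.2]{GK}, but with $\fb^+=(1,1,\frac76,\frac56)$, put
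$$\mathbf\Gamma(s)=\prod_i\frac{1}{\Gamma(s-a_i+1)\Gamma(b_i^+-s)},\qquad S_n=\sum_{j}e^{2\pi\ay na_j}\sum_{l\ge0}\frac{\mathbf\Gamma(l+a_j)}{\mathbf\Gamma(0)}\,\frac{z^{-l-a_j}}{l+a_j}.$$
By the reflection formula, the gamma product in $R^+$ equals
$$\frac{\mathbf\Gamma(s)}{\mathbf\Gamma(0)}\cdot\frac{5w^2}{1+w+w^2+w^3+w^4},\qquad w=e^{2\pi\ay s}.$$
Taking residues gives $2\pi\ay R^+=S_2-S_3$. Since $S_0+\cdots+S_4=0$, the rational periods of the new lift form the $\QQ$-span of the $(2\pi\ay)^2S_n$. For $z>1$ we have $\overline{S_n}=S_{-n}$. So the cycles fixed by complex conjugation correspond to the span of $S_0$ and $\mathrm{Re}\,S_1$. For rational $z>1$, the regulator volume of \cite[Ex.~6.2(b)]{GK} is therefore, up to $\QQ^\times$,
$$\det\mathrm{Re}\begin{pmatrix}S_0&DS_0\\ S_1&DS_1\end{pmatrix}.$$
This proves the Claim with two qualifications: the index $\frac16$ is read as $\frac76$ in the gamma factors, and we do not assert that $X_z$ is Calabi--Yau.

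\end{document}
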